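\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{On the correspondence between finite braces and pre-Lie rings: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix a prime $p$. We give a short, self-contained proof of Smoktunowicz's theorem that strongly nilpotent braces of cardinality $p^{n}$ and nilpotency index $k$ correspond bijectively to nilpotent pre-Lie rings of the same cardinality and index. The proof works for all $k\leq p$ and all $n$. It uses neither the Baker--Campbell--Hausdorff formula nor Lazard's correspondence.
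\end{abstract}

\section{Introduction}

Lazard's correspondence \cite{Lazard} matches finite $p$-groups of class less than $p$ with Lie rings of the same order and class. Rump \cite{Rump} proposed an analogue for braces and pre-Lie algebras, in which the addition is kept and the multiplicative group of the brace is the group of flows of Agrachev and Gamkrelidze \cite{AG}. Smoktunowicz established this analogue for strongly nilpotent braces, first over $\mathbb F_{p}$ \cite{formula} and then for general additive $p$-groups \cite{passage}. The purpose of this paper is to give a simpler proof of her theorem, which we obtain in the following form.

\begin{theorem}\label{main}
Let $p$ be a prime, and let $n$ and $k\leq p$ be positive integers. Taking the group of flows gives a bijection from the nilpotent pre-Lie rings of cardinality $p^{n}$ and nilpotency index $k$ onto the strongly nilpotent braces of cardinality $p^{n}$ and nilpotency index $k$. It preserves the additive group, and it induces a bijection of isomorphism classes.
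\end{theorem}

Theorem 1 of \cite{passage} is the case $k+1,\,n+2\leq p$. Our argument needs only left nilpotency, and Theorem \ref{main} will be read off from the next statement. The notation is recalled in Section 2.

\begin{theorem}\label{left}
Let $(A,+)$ be a finite abelian $p$-group. Taking the group of flows gives a bijection from the pre-Lie rings $(A,+,\cdot)$ with $A^{p}=0$ onto the braces $(A,+,\circ)$ with $A^{p}=0$. An additive map is an isomorphism between two such pre-Lie rings if and only if it is an isomorphism between their braces. Each of the subgroups $A^{i}$, $A^{(i)}$, $A^{[i]}$ is the same in the pre-Lie ring as in its brace.
\end{theorem}

In \cite{passage} the brace is constructed by means of the Baker--Campbell--Hausdorff (BCH) formula. In the other direction the product is defined by averaging over roots of unity, and the pre-Lie axioms are verified by expanding $(a+b)*c$ into nonassociative words and studying matrices indexed by these words. This method was taken further in \cite{SS}. The work closest to ours is that of Trappeniers \cite{T}, who removed the assumption of right nilpotency and also treated skew braces. The bijection in Theorem \ref{left} is a case of his correspondence, so our contribution is the proof. His argument takes as input Lazard's theorem, which rests on the BCH formula and its two inversion formulas (see \cite{K}). He then studies how that theorem behaves on filtered semidirect sums, in order to compare Lie subrings with regular subgroups of the holomorph.

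We also compare regular subgroups with Lie subrings, but we place both inside one associative ring and pass between them by the truncated exponential. That the exponential matches Lie subrings with subgroups (Propositions \ref{log} and \ref{exp}) is a known case of Lazard's theorem. It is where the difficulty lies, and we prove it directly from a single observation: $e^{x+y}$ is a word in $e^{x}$ and $e^{y}$ (Lemma \ref{word}). This observation shows that the logarithm of a group is a Lie ring. The converse, for which the BCH formula is normally used, then follows by counting. Both the regularity and the nilpotency index are handled by the fact that $e^{x}-1$ is $x$ times a unit.

Some of the ideas are borrowed. The description of braces by regular affine groups is from \cite{CR} and \cite{DB}, and in \cite{DB} it is already combined with Lazard's correspondence for unitriangular matrices. The parallel description of pre-Lie products is standard; see \cite{BDV,T}. The proof of Lemma \ref{word} adapts to $p$-groups the method of Suzuki \cite{Suzuki} and Yoshida \cite{Yoshida}, who improve a product formula by composing rescaled copies of it. The use of a primitive root to separate degree one from higher degrees is taken from \cite{passage}.

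\section{Background information}

Throughout, $p$ is a prime and $(A,+)$ is an abelian group of cardinality $p^{n}$. By an {\em operation} on $A$ we mean a binary operation $\bullet$ which is additive in its second argument.

An operation $\cdot$ makes $A$ a {\em pre-Lie ring} if, for all $a,b,c\in A$,
\begin{equation}\label{prelie}
(a+b)\cdot c=a\cdot c+b\cdot c,\qquad
(a\cdot b-b\cdot a)\cdot c=a\cdot (b\cdot c)-b\cdot (a\cdot c).
\end{equation}
An operation $*$ makes $A$ a (left) {\em brace} \cite{rump} if $a\circ b=a+b+a*b$ is a group law and, for all $a,b,c\in A$,
\begin{equation}\label{brace}
(a\circ b)*c=a*c+b*c+a*(b*c).
\end{equation}

For an operation $\bullet$ and additive subgroups $I,J$, let $I\bullet J$ be the additive subgroup generated by all $a\bullet b$ with $a\in I$, $b\in J$. Starting from $A^{1}=A^{(1)}=A^{[1]}=A$, put
\[
A^{i+1}=A\bullet A^{i},\qquad A^{(i+1)}=A^{(i)}\bullet A,\qquad
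A^{[i+1]}=\sum_{j=1}^{i}A^{[j]}\bullet A^{[i+1-j]}.
\]
By induction these three chains descend, and $A^{i}\subseteq A^{[i]}$. In a pre-Lie ring they are formed with $\cdot$, and in a brace with $*$. If $A^{[k]}=0$ for some $k$, the pre-Lie ring is called {\em nilpotent} and the brace {\em strongly nilpotent}; the least such $k$ is the {\em nilpotency index}. {\em Left} and {\em right nilpotency} mean that $A^{i}=0$, respectively $A^{(i)}=0$, for some $i$.

\medskip

{\bf Notation 1.} Let $\mathbb Z_{(p)}$ be the ring of rational numbers with denominator prime to $p$; every abelian $p$-group is a module over it. Let $R$ be a subalgebra of an associative unital $\mathbb Z_{(p)}$-algebra, not required to contain $1$, such that $R^{p}=0$. Then $1+R$ is a group. For $x,y\in R$ write $\ad_{x}(y)=[x,y]=xy-yx$ and
\[
e^{x}=\sum_{i=0}^{p-1}\frac{x^{i}}{i!},\qquad
\log (1+x)=\sum_{i=1}^{p-1}\frac{(-1)^{i-1}x^{i}}{i},\qquad
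u(x)=\sum_{i=1}^{p-1}\frac{x^{i-1}}{i!}.
\]
The element $u(x)$ lies in $1+R$, so it is invertible, and
\begin{equation}\label{unit}
e^{x}-1=u(x)\,x=x\,u(x).
\end{equation}
The exponential and the logarithm are mutually inverse bijections between $R$ and $1+R$, and for $m\in\mathbb Z$ we have
\begin{equation}\label{rules}
e^{mx}=(e^{x})^{m},\qquad
e^{x}ye^{-x}=\sum_{i=0}^{p-1}\frac{\ad_{x}^{i}(y)}{i!}.
\end{equation}
Indeed, all these identities hold for the full power series in noncommuting variables over $\mathbb Q$, the last one because left and right multiplication by $x$ commute. After the terms of degree at least $p$ are discarded, they become identities over $\mathbb Z_{(p)}$, which can be evaluated in $R$. Being polynomials, the exponential and the logarithm also commute with conjugation.

A {\em Lie subring} of $R$ is an additive subgroup closed under $[\,,]$.

\medskip

{\bf Notation 2.} Let $V=A\oplus \mathbb Z/p^{n}\mathbb Z$, and let $v$ be a fixed generator of the second summand. We regard $\Hom(V,A)$ as a subring of the finite ring $\End(V)$. Call a subset $S\subseteq \Hom(V,A)$ {\em regular} if $x\mapsto x(v)$ is a bijection from $S$ onto $A$. Given an operation $\bullet$, define $M_{a}\in\Hom(V,A)$ by
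\[
M_{a}(v)=a,\qquad M_{a}(b)=a\bullet b\quad (b\in A),
\]
and put $S(\bullet)=\{M_{a}:a\in A\}$. This set is regular. Conversely, every regular set $S$ equals $S(\bullet)$ for exactly one operation, namely the one given by $x(v)\bullet b=x(b)$ for $x\in S$.

The elements $M_{a_{1}}\cdots M_{a_{p}}(v)=a_{1}\bullet(a_{2}\bullet(\cdots \bullet a_{p}))$ generate $A^{p}$, and $M_{a_{1}}\cdots M_{a_{p}}(A)\subseteq A^{p+1}\subseteq A^{p}$. Hence $A^{p}=0$ if and only if $S(\bullet)$ is contained in a subring $R\subseteq\Hom(V,A)$ with $R^{p}=0$. In the next two lemmas $R$ is a subring of $\Hom(V,A)$ with $R^{p}=0$.

\begin{lemma}\label{dictionary}
Let $S=S(\bullet)\subseteq R$. Then $\bullet$ makes $A$ a pre-Lie ring if and only if $S$ is a Lie subring of $R$, and $\bullet$ makes $A$ a brace if and only if $1+S$ is a subgroup of $1+R$.
\end{lemma}

\begin{proof}
An element $x\in R$ lies in $S$ exactly when $x(v)\bullet c=x(c)$ for all $c\in A$. For the three elements
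\[
M_{a}+M_{b},\qquad [M_{a},M_{b}],\qquad (1+M_{a})(1+M_{b})-1,
\]
this condition is, in turn, the two identities (\ref{prelie}) and the identity (\ref{brace}). A nonempty subset of a finite group which is closed under the group law is a subgroup. So (\ref{prelie}) says that $S$ is a Lie subring, and (\ref{brace}) says that $1+S$ is a subgroup. In the latter case $(1+M_{a})(1+M_{b})=1+M_{a\circ b}$, so $(A,\circ)$ is a group isomorphic to $1+S$.
\end{proof}

\begin{lemma}\label{regular}
Let $S$ be an additive subgroup of $R$ such that $G=e^{S}$ is a subgroup of $1+R$. Then $S$ is regular if and only if $G-1=\{g-1:g\in G\}$ is regular.
\end{lemma}

\begin{proof}
Evaluation at $v$ is injective on $S$ exactly when no nonzero $x\in S$ annihilates $v$. It is injective on $G-1$ exactly when no $g\neq 1$ in $G$ fixes $v$. These conditions are equivalent, because $e^{x}(v)-v=u(x)(x(v))$ by (\ref{unit}). As $|S|=|G|$, the lemma follows.
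\end{proof}

\section{Passage from braces to pre-Lie rings}

In this section and the next, $R$ is a ring as in Notation 1 whose cardinality is a power of $p$. The following lemma is the main step.

\begin{lemma}\label{word}
For all $x,y\in R$, the element $e^{x+y}$ lies in the group generated by $e^{x}$ and $e^{y}$.
\end{lemma}

\begin{proof}
Let $t$ be a central indeterminate; Notation 1 applies to $R[t]$. Let $F$ be the group of all products of elements $e^{mtx}$ and $e^{mty}$ with $m\in\mathbb Z$, and let $E(t)=e^{t(x+y)}$. It is enough to show that $E\in F$, since we can then put $t=1$.

In $E$, and in each element of $F$, the constant term is $1$ and the coefficient of $t^{j}$ lies in $R^{j}$ for $j\geq 1$. These polynomials therefore have degree less than $p$. So it suffices to find, for $j=2,\ldots ,p$, some $f\in F$ with $f\equiv E \pmod{t^{j}}$. For $j=2$ take $f=e^{tx}e^{ty}$.

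Suppose that $f$ has been found for some $j$ with $2\leq j<p$, and work modulo $t^{j+1}$. Then
\[
f(t)\equiv E(t)\,(1+dt^{j})
\]
for some $d\in R$. The factor $1+dt^{j}$ commutes with every polynomial with constant term $1$, and its $m$th power is $1+mdt^{j}$. Let the integer $\xi$ be a primitive root modulo $p$. The element $h=f(\xi t)f(t)^{-\xi}$ belongs to $F$, and since $E(\xi t)=E(t)^{\xi}$ we have
\[
h\equiv 1+(\xi^{j}-\xi)\,dt^{j}.
\]
As $0<j-1<p-1$, the integer $\xi^{j}-\xi$ is prime to $p$. Hence $h^{m}\equiv 1-dt^{j}$ for some integer $m$, and $fh^{m}\equiv E\pmod{t^{j+1}}$.
\end{proof}

\begin{proposition}\label{log}
If $G$ is a subgroup of $1+R$, then $\log G$ is a Lie subring of $R$.
\end{proposition}

\begin{proof}
By Lemma \ref{word} the finite set $\log G$ is closed under addition, so it is an additive subgroup. It is also invariant under conjugation by $G$. Thus for $x,y\in\log G$ it contains the elements
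\[
e^{mx}ye^{-mx}=\sum_{i=0}^{p-1}m^{i}\,\frac{\ad_{x}^{i}(y)}{i!},\qquad m=0,1,\ldots ,p-1.
\]
The Vandermonde matrix $(m^{i})_{0\leq m,i<p}$ has determinant prime to $p$. Therefore $\log G$ contains each $\ad_{x}^{i}(y)/i!$, and in particular $[x,y]$.
\end{proof}

\begin{corollary}\label{toprelie}
Let $(A,+,\circ)$ be a brace with $A^{p}=0$. There is a unique pre-Lie ring $(A,+,\cdot)$ with $S(\cdot)=\log (1+S(*))$, and it satisfies $A^{p}=0$.
\end{corollary}

\begin{proof}
Choose $R\supseteq S(*)$ as in Notation 2. By Lemma \ref{dictionary}, $G=1+S(*)$ is a group. So $\log G$ is a Lie subring of $R$, and it is regular by Lemma \ref{regular}. Now apply Lemma \ref{dictionary} to the operation defined by $\log G$.
\end{proof}

\section{Passage from pre-Lie rings to braces}

The converse of Proposition \ref{log} follows from that proposition by counting.

\begin{proposition}\label{exp}
If $S$ is a Lie subring of $R$, then $e^{S}$ is a subgroup of $1+R$.
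\end{proposition}

\begin{proof}
We use induction on $|S|$, the case $S=0$ being clear. Let $S\neq 0$. Then $[S,S]\neq S$, as otherwise $S\subseteq R^{i}$ for all $i$. Choose an additive subgroup $T\supseteq [S,S]$ of index $p$ in $S$, and choose $x\in S\setminus T$. Since $T$ is a Lie subring, $H=e^{T}$ is a group by induction.

We have $[x,T]\subseteq T$, so $e^{x}$ normalises $T$ by (\ref{rules}), and hence it normalises $H$. Moreover $(e^{x})^{p}=e^{px}\in H$. The group $G$ generated by $e^{x}$ and $H$ therefore has at most $p|H|=|S|$ elements. By Proposition \ref{log}, $\log G$ is an additive group. It contains $x$ and $T$, so it contains $S$. Comparing cardinalities gives $\log G=S$.
\end{proof}

For a pre-Lie ring with $A^{p}=0$ we write $L_{a}$ for the operator $M_{a}$ of Notation 2, and we put
\[
W(a)=(e^{L_{a}}-1)(v)=u(L_{a})(a)=\sum_{i=1}^{p-1}\frac{1}{i!}L_{a}^{i-1}(a).
\]

\begin{corollary}\label{tobrace}
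Let $(A,+,\cdot)$ be a pre-Lie ring with $A^{p}=0$. There is a unique brace $(A,+,\circ)$ with $1+S(*)=e^{S(\cdot)}$, and it satisfies $A^{p}=0$. The map $W$ is a permutation of $A$, and for all $a,b\in A$,
\begin{equation}\label{compare}
W(a)*b=e^{L_{a}}(b)-b=a\cdot \big(u(L_{a})(b)\big).
\end{equation}
\end{corollary}

\begin{proof}
Choose $R\supseteq S(\cdot)$ as in Notation 2. By Lemma \ref{dictionary} and Proposition \ref{exp}, $G=e^{S(\cdot)}$ is a subgroup of $1+R$. By Lemma \ref{regular} the set $G-1$ is regular, so $W$ is bijective, and by Lemma \ref{dictionary} the operation $*$ defined by $G-1$ makes $A$ a brace. The element of $G-1$ which sends $v$ to $W(a)$ is $e^{L_{a}}-1=L_{a}u(L_{a})$. This gives (\ref{compare}).
\end{proof}

With $\Omega=W^{-1}$, formula (\ref{compare}) becomes
\[
a\circ b=a+e^{L_{\Omega (a)}}(b).
\]
This is the formula which defines the {\em group of flows}, so our brace is the one constructed in \cite{passage}.

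\section{The two passages are mutually inverse}

{\bf Proof of Theorem \ref{left}.} The constructions in Corollaries \ref{toprelie} and \ref{tobrace} are mutually inverse, because the logarithm and the exponential are.

Let $\varphi:A\rightarrow A'$ be an additive isomorphism, extended to $V\rightarrow V'$ by $\varphi(v)=v'$. It carries an operation $\bullet$ to an operation $\bullet'$ if and only if $\varphi S(\bullet)\varphi^{-1}=S(\bullet')$. Conjugation commutes with the exponential and the logarithm, which proves the assertion about isomorphisms.

It remains to compare the chains. Let $I,J$ be left ideals of the pre-Lie ring, that is, additive subgroups invariant under all $L_{a}$. The injective map $W$ sends $I$ into $I$, and each injective map $u(L_{a})$ sends $J$ into $J$. By finiteness $W(I)=I$ and $u(L_{a})(J)=J$. Hence (\ref{compare}) gives
\begin{equation}\label{ideals}
I*J=I\cdot J.
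\end{equation}
The subgroups $A^{i}$ and $A^{[i]}$ of the pre-Lie ring are left ideals, since $L_{a}$ maps each of them into the next term of its chain. So are the $A^{(i)}$, by induction on $i$, since for $b\in A^{(i)}$ and $a,c\in A$ we have
\[
a\cdot (b\cdot c)=b\cdot (a\cdot c)+(a\cdot b-b\cdot a)\cdot c\in A^{(i)}\cdot A.
\]
Induction on $i$, using (\ref{ideals}), now shows that each of the three chains is the same for $*$ as for $\cdot$. \qed

\medskip

{\bf Proof of Theorem \ref{main}.} A brace or pre-Lie ring of nilpotency index $k\leq p$ satisfies $A^{p}\subseteq A^{k}\subseteq A^{[k]}=0$, so Theorem \ref{left} applies to it. The bijection of that theorem preserves every $A^{[i]}$. It therefore restricts to a bijection between the structures of nilpotency index $k$, and between their isomorphism classes. \qed

\medskip

We end by recovering some further results of \cite{passage} and \cite{T}. They were not used above.

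\medskip

{\em Remark.} A left nilpotent brace or pre-Lie ring of cardinality $p^{n}$ has $A^{n+1}=0$, because the chain $A^{i}$ descends strictly until it reaches zero. Rump \cite{rump} proved that every brace of cardinality $p^{n}$ is left nilpotent. So for $n<p$, Theorem \ref{left} matches all braces of cardinality $p^{n}$ with all left nilpotent pre-Lie rings of that cardinality, and it preserves right nilpotency in both directions. This contains Theorem 2 of \cite{passage} and the assertion about braces in Theorem 1.1 of \cite{T}.

\medskip

{\em Remark.} Suppose that the nilpotency index is $k\leq p$. Substituting the equation $\Omega(a)=a-\sum_{i=2}^{p-1}\frac{1}{i!}L_{\Omega(a)}^{i-1}(\Omega(a))$ into itself repeatedly, we can write $\Omega(a)-a$ as a fixed $\mathbb Z_{(p)}$-linear combination of pre-Lie products of two or more copies of $a$. Hence
\[
(ma)*b=m(a\cdot b)+\sum_{j=2}^{k-2}m^{j}c_{j}\qquad (m\in\mathbb Z),
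\]
where the $c_{j}\in A$ do not depend on $m$. Let $\xi$ be a primitive root modulo $p$ with $\xi^{p-1}\equiv 1 \pmod{p^{n}}$. For $2\leq j<p$ the geometric sum $\sum_{i=0}^{p-2}\xi^{i(j-1)}$ is divisible by $p^{n}$, and we obtain the averaging formula of \cite{passage}:
\[
(p-1)(a\cdot b)=\sum_{i=0}^{p-2}\xi^{p-1-i}\big((\xi^{i}a)*b\big).
\]

\end{document}
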